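# Least favorable designs for pairwise comparisons of mean vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multivariate generalized Tukey conjecture asserts that, among all correlation structures for $k$ estimated mean vectors, the balanced one minimizes the coverage of simultaneous Hotelling regions for the pairwise differences. In this paper, we prove the conjecture for every $k$ and every correlation structure at all sufficiently high and all sufficiently low confidence levels, provided that the dimension $p$ and the excess degrees of freedom $\nu-p$ are large. Intermediate levels remain open. We also settle the version in which Hotelling's ellipsoid is replaced by an arbitrary symmetric convex set. That version is false for every $k\ge16$.

## 1. Introduction

Simultaneous comparison of all pairs among $k$ treatments is routine in designed experiments. Exact critical values are usually available only when all estimated differences have the same variance. In other cases, it is common to standardize each difference by its own standard error and to retain the balanced critical value. This practice goes back to Tukey [11] and Kramer [5]. For scalar responses, Hayter [3] proved that it is conservative when the estimators are independent, and Brown [2] covered three correlated estimators. The claim for any number of correlated estimators is known as the generalized Tukey conjecture; see Hochberg and Tamhane [4].

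Seo, Mano and Fujikoshi [9] formulated the conjecture for vector responses. Let $X_1,\ldots,X_k\in\mathbb R^p$ be jointly normal estimation errors with mean zero and $\operatorname{Cov}(X_i,X_j)=v_{ij}\Sigma$. The matrices $V=(v_{ij})$ and $\Sigma$ are positive definite, and $V$ is known. Let $\nu S$ be an independent Wishart matrix with scale $\Sigma$ and $\nu\ge p$ degrees of freedom, where $\nu=\infty$ stands for $S=\Sigma$. With $d_{ij}=v_{ii}+v_{jj}-2v_{ij}$, the simultaneous coverage is
$$
H(t;V)=P\Big\{\max_{i<j}\,(X_i-X_j)'S^{-1}(X_i-X_j)/d_{ij}\le t\Big\}.
$$
The conjecture states that
$$
H(t;V)\ge H(t;I)\qquad\text{for all } t>0. \tag{1.1}
$$
A proof for $k=3$ was given in [9], and one for $k=4$ by Seo and Nishiyama [10]. Nishiyama, Hyodo and Seo [7] review the subject. We know of no published result for $p>1$ and $k\ge5$ that covers every $V$.

Our first contribution is a proof of (1.1), for every $k$ and simultaneously for all $V$, in both tails of the high-dimensional problem. The argument expands the coverage around the balanced design. The remainder is quadratic in the distance from that design, so the leading term determines the sign even for nearly balanced designs. This falls short of the whole conjecture, because it leaves out small $p$ and a middle range of levels.

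Second, we ask whether the ellipsoidal shape matters. For comparisons with a control it does not: Royen's correlation inequality [8] extends Šidák's bound to every symmetric convex acceptance set. One might expect the same for pairwise comparisons. We have not seen this extension stated in print, but it would imply both conjectures above. It would also cover the sum-of-powers statistics used for high-dimensional means (Xu et al. [12]). We show that it is false.

The following notation is used throughout. Let $n=k-1$, and let $e$ range over the $N=\binom k2$ pairs $\{i,j\}$. Choose $a_1,\ldots,a_k\in\mathbb R^n$ with $\|a_i-a_j\|^2=d_{ij}$. These points form a nondegenerate simplex with edge directions $u_e=(a_i-a_j)/\sqrt{d_{ij}}$. The coverage depends on $V$ only through the *shape* $\zeta\in\mathbb R^N$, which is the vector $(\log d_e)$ centered to have sum zero. We call $V$ *balanced* if $\zeta=0$. Symmetric matrices carry the trace inner product, and $\mathbf 1$ is a vector of ones. Constants $c,C>0$ depend only on $k$.

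Section 2 treats Hotelling's statistic and Section 3 treats other norms. Some open questions are listed in Section 4, and all proofs are given in Section 5.

## 2. Expansions for Hotelling's statistic

Assume $k\ge3$ and $p>k$. Define
$$
A=\frac{p-k}{2},\quad B=\frac{\nu+k-1}{2},\quad \tau=\frac AB,\quad \kappa^2=A(1-\tau),\quad t_0=\frac{\nu A}{B-A},
$$
with $\tau=0$ and $t_0=2A$ when $\nu=\infty$. We measure the threshold on the standardized scale
$$
s=\kappa\,(t/t_0-1)\in(-\kappa,\infty).
$$

**Theorem 2.1.** *For each $k\ge3$ there is $s_k>0$ such that $H(t;V)>H(t;I)$ for every unbalanced $V$ in each of the following cases:*

*(a) $s\le -s_k$;*

*(b) $s_k\le s\le\bar s$ and $\kappa\ge\kappa_0(k,\bar s)$, where $\bar s$ is arbitrary and $\kappa_0(k,\bar s)$ is a finite constant.*

None of these constants depends on $V$. In terms of confidence levels, the result reads as follows.

**Corollary 2.1.** *For each $k\ge3$ there is $\alpha_k>0$ with the following property. Let $\alpha\in(0,\alpha_k]\cup[1-\alpha_k,1)$ and let $t_\alpha$ solve $H(t_\alpha;I)=1-\alpha$. If $\min(p,\nu-p)$ exceeds a constant depending only on $k$ and $\alpha$, then $H(t_\alpha;V)\ge1-\alpha$ for all $V$. Equality holds only for balanced $V$.*

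The leading term in case (a) is explicit. Let $b_i$ be the gradient of the $i$th barycentric coordinate of the simplex, and put $c_{ij}=-b_i'b_j$. In a block design, $-c_{ij}$ is an off-diagonal entry of the information matrix. When all $c_e$ are positive, set
$$
\mathcal T=\sum_{F}\prod_{e\in F}c_e,\qquad \Lambda(V)=\frac{(\mathcal T/k^{k-2})^{k/2}}{\prod_e c_e},
$$
where $F$ runs over the spanning trees of the complete graph on $k$ vertices.

**Proposition 2.1.** *If all $c_e>0$, then as $s\to-\infty$, uniformly in $p$ and $\nu$,*
$$
H(t;V)/H(t;I)=\Lambda(V)\{1+O(s^{-2})\}.
$$
*Moreover, $\Lambda(V)\ge1$, with equality only for balanced $V$.*

**Remark 2.1.** Both probabilities in Proposition 2.1 tend to zero, while their ratio has a finite limit. Thus Hotelling's statistic satisfies (1.1) in the lower tail only through a constant factor. The next section shows that for other norms the rates of decay differ, and may differ in the wrong direction.

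## 3. Expansions for other norms

In this section $\Sigma=I_p$ is known and $k\ge4$. For a symmetric convex set $K\subset\mathbb R^p$, let
$$
\Pi(V;K)=P\{(X_i-X_j)/\sqrt{d_{ij}}\in K\ \text{ for all } i<j\}.
$$
The question is whether $\Pi(V;K)\ge\Pi(I;K)$ always holds.

Fix a nonzero symmetric matrix $\varepsilon$ with zero diagonal and zero row sums, and put $V_\delta=I-\delta\varepsilon$. For example, take the adjacency matrix of a regular graph that is neither empty nor complete, and center its off-diagonal entries. Write $\|\varepsilon\|^2=\sum_e\varepsilon_e^2$.

Let $f(\rho)=\sum_{j\ge1}f_j\rho^{2j}$ be a polynomial with $f_j\ge0$ and $f(1)=1$. Define
$$
M_f(V)=\big(f(u_e'u_{e'})\big)_{e,e'},\qquad J_f(V)=\mathbf 1'M_f(V)^{-1}\mathbf 1 .
$$
A larger $J_f$ will correspond to a smaller lower-tail coverage.

**Proposition 3.1.** *Let $r=f(1/2)$ and $\omega=1+2(k-2)r$. As $\delta\to0$,*
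$$
J_f(V_\delta)=J_f(I)+\frac{(k-1)\|\varepsilon\|^2}{2\omega^2}\,\Xi_k(f)\,\delta^2+O(\delta^3),
$$
*where*
$$
\Xi_k(f)=\frac{(k-1)f'(1/2)^2}{2(1-2r)}-\frac34f''(1/2)+\frac12f'(1/2)-(k-2)f_1 .
$$

For $f(\rho)=\rho^2$ we get $\Xi_k=0$, in agreement with Remark 2.1. For $f(\rho)=\rho^4$ we get $\Xi_k=(k-15)/7$. To exploit this change of sign, let $\xi$ be standard normal and consider the symmetric convex sets
$$
K^{(1)}_{p,s}=\Big\{y:\ \sum_l y_l^2\le p-s\sqrt p,\ \ \sum_l y_l^4\le3p-\tfrac{13}{2}s\sqrt p\Big\},
$$
$$
K^{(2)}_{p,s}=\Big\{y:\ \sum_l y_l^{12}\le p\,E\xi^{12}-s\sqrt{p\operatorname{var}(\xi^{12})}\Big\}.
$$

**Theorem 3.1.** *Let $j=1$ and $k\ge16$, or let $j=2$ and $k\ge420$. For every sufficiently small $\delta>0$,*
$$
\lim_{s\to\infty}\ \lim_{p\to\infty}\ \frac{\Pi(V_\delta;K^{(j)}_{p,s})}{\Pi(I;K^{(j)}_{p,s})}=0 .
$$
*In particular, for every $k\ge16$ the balanced design fails to be least favorable for some symmetric convex set.*

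**Remark 3.1.** A closed symmetric convex set is a decreasing limit of finite intersections of symmetric slabs. Hence the failure also occurs for max-type comparisons of finitely many correlated endpoints, with a separate critical value for each endpoint.

**Remark 3.2.** For fixed $s$, the nominal coverage in Theorem 3.1 converges to a positive but small constant as $p\to\infty$. The theorem does not show undercoverage at conventional levels. It does show that a proof of (1.1) for all $t$ must use more than the symmetry and convexity of the acceptance set.

## 4. Conclusion

We have verified the multivariate generalized Tukey conjecture in high dimension at both ends of the confidence scale, for any number of correlated mean vectors. We have also disproved its extension to arbitrary norms.

Several questions remain. The constant $\alpha_k$ is not explicit, and we do not claim that it reaches $0.05$. At intermediate levels, (1.1) would require the limiting inequality of Lemma 5.4 to hold for all real $s$, which we have not proved. Our arguments do not address the scalar case $p=1$. Finally, we do not know the smallest $k$ for which some norm gives a counterexample.

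## 5. Proofs

We repeatedly use one symmetry. Relabeling the groups acts transitively on pairs. Therefore a differentiable function of $\zeta$ that is invariant under relabeling has zero gradient at $\zeta=0$. Near any given shape, we choose the points $a_i$ to depend smoothly on $\zeta$.

### 5.1. Preliminary lemmas

By invariance, take $\Sigma=I_p$. The standardized differences have the joint law of $(Gu_e)_e$, where $G$ is a $p\times n$ standard normal matrix. Define $Z$ by $G'S^{-1}G=t_0(I+Z/\kappa)$. Then
$$
H(t;V)=P\{u_e'Zu_e\le s\ \text{ for all } e\}, \tag{5.1}
$$
and the law of $Z$ does not depend on $V$.

For finite $\nu$, the matrix $\Gamma=G'(\nu S)^{-1}G$ has density proportional to $\det(\Gamma)^A\det(I+\Gamma)^{-B}$ on the positive definite cone (Muirhead [6], Section 10.4). For $\nu=\infty$, the matrix $G'G$ is Wishart. In both cases, $Z$ has density proportional to $\exp\{-\operatorname{tr}\phi(Z)\}$ on $\{Z\succ-\kappa I\}$, where
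$$
\phi(z)=-A\log(1+y)+B\log(1+\tau y),\qquad y=z/\kappa .
$$
The last term is read as $Ay$ when $\nu=\infty$. With $D=(1+y)(1+\tau y)$,
$$
\phi'(z)=z/D,\qquad \phi''(z)=(1-\tau y^2)/D^2. \tag{5.2}
$$
Put $m(x)=-\log(1-x)-x$ for $x<1$. This function is convex and nonnegative, with $m(0)=0$. Write $x_+=\max(x,0)$.

**Lemma 5.1.** *Let $L>0$ and $0<\eta\le1$. Let $\chi\ge0$ be a $C^2$ function on $(-\infty,L)$ with $\chi(0)=\chi'(0)=0$. With $x=\lambda/L$, suppose that*
$$
|\chi''(\lambda)|\le\eta(1-x_+)^{-4},\qquad \chi(\lambda)\ge18\,m(x_+).
$$
*For symmetric $n\times n$ matrices $\Delta$, set $\Omega(\Delta)=\exp\{-\operatorname{tr}\chi(\Delta)\}$ if $\Delta\prec LI$, and $\Omega(\Delta)=0$ otherwise. Then $\Omega$ is $C^2$ everywhere, and*
$$
\|\nabla\Omega\|+\|\nabla^2\Omega\|\le C\eta(1+\|\Delta\|^2)\,\Omega^{1/2}.
$$

*Proof.* Let $x_*=\max\{0,\lambda_{\max}(\Delta)/L\}<1$. The gradient of $\operatorname{tr}\chi(\Delta)$ is $\chi'(\Delta)$, whose norm is at most $\eta(1-x_*)^{-4}\|\Delta\|$. In an eigenbasis of $\Delta$, its Hessian multiplies matrix entries by divided differences of $\chi'$ (Bhatia [1], Theorem V.3.3). The Hessian therefore has norm at most $\eta(1-x_*)^{-4}$.

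Since $\Omega^{1/2}\le e^{-9m(x_*)}\le e^9(1-x_*)^9$, the stated bound holds with an additional factor $1-x_*$. Hence $\Omega$ and its first two derivatives extend continuously by zero. ∎

For any family $u=(u_e)$ of $N$ unit vectors in $\mathbb R^n$, define
$$
\mathcal C(u)=\{\Delta:\ u_e'\Delta u_e>0\text{ for all }e\},\qquad \mathcal I(u)=\int_{\mathcal C(u)}e^{-\operatorname{tr}\Delta}\,d\Delta .
$$
Let $u^0$ denote the edge directions of a regular simplex.

**Lemma 5.2.** *If the matrices $u_eu_e'$ are linearly dependent, then $\mathcal I(u)=\infty$. If $u$ comes from a nondegenerate simplex, these matrices form a basis of the symmetric matrices. In that case, $\mathcal I(u)=\Lambda(V)\mathcal I(u^0)<\infty$ when all $c_e>0$, and $\mathcal I(u)=\infty$ otherwise.*

*Proof.* The space of symmetric matrices has dimension $N$. In the dependent case, there is therefore a nonzero $\Delta_0$ with $u_e'\Delta_0u_e=0$ for all $e$, and we may assume $\operatorname{tr}\Delta_0\le0$. The cone contains a ball around $I$ and all its translates along $\Delta_0$, so the integral diverges.

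For a simplex, let $W$ have columns $a_i-a_k$, $i<k$. The numbers $w_{ij}=(a_i-a_j)'\Delta(a_i-a_j)$ are obtained from $W'\Delta W$ by a fixed linear isomorphism. They are thus coordinates for $\Delta$, and $d\Delta=C|\det W|^{-k}\,dw$.

Every $x\in\mathbb R^n$ satisfies $x=\sum_i(a_i'x)b_i$, and $\sum_ib_i=0$. Expanding $\|x\|^2$ gives
$$
I=\sum_{i<j}c_{ij}(a_i-a_j)(a_i-a_j)',
$$
so that $\operatorname{tr}\Delta=\sum_ec_ew_e$. The integral over $w>0$ is infinite if some $c_e\le0$. Otherwise it equals $C|\det W|^{-k}/\prod_ec_e$.

Finally, $(W'W)^{-1}=(b_i'b_j)_{i,j<k}$ is the reduced Laplacian with edge weights $c_e$. The matrix-tree theorem gives $|\det W|^{-2}=\mathcal T$. Dividing by the value for equal weights yields $\Lambda(V)$. ∎

**Lemma 5.3.** *We have $\Lambda(V)\ge1$, with equality only at $\zeta=0$. Near $\zeta=0$, we have $\log\Lambda(V)\ge c\|\zeta\|^2$.*

*Proof.* There are $k^{k-2}$ spanning trees, and each edge belongs to a fraction $2/k$ of them. The arithmetic–geometric mean inequality gives $\mathcal T\ge k^{k-2}(\prod_ec_e)^{2/k}$, that is, $\Lambda\ge1$.

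Any two adjacent edges can be exchanged in a suitable spanning tree. Consequently, $\sum_{e\in F}w_e$ is independent of $F$ only when $w$ is constant. Taking $w_e=\log c_e$ gives the equality case.

In the variables $\log c_e$, the Hessian of $\log\Lambda$ at equal weights is $k/2$ times the covariance matrix of the edge indicators of a uniform spanning tree. By the same observation, it is positive definite modulo constants. The map from $(d_e)$ to $(c_e)$ is a diffeomorphism that respects scaling, since it is a matrix inversion between linear changes of coordinates. The quadratic bound follows. ∎

### 5.2. Proof of Proposition 2.1 and Theorem 2.1(a)

Let $s<0$ with $s^2\ge18$, and put $y_0=s/\kappa$. Let $D_0$ be the value of $D$ at $y_0$. Define
$$
\gamma=-\phi'(s)=\frac{|s|}{D_0},\qquad L=\gamma\kappa(1+y_0)=\frac{\kappa|s|}{1+\tau y_0}\ge s^2,
$$
$$
\chi(\lambda)=\phi(s-\lambda/\gamma)-\phi(s)-\lambda,\qquad \lambda<L .
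$$
We check the conditions of Lemma 5.1 with $\eta=s^{-2}$. Clearly $\chi(0)=\chi'(0)=0$.

Put $x=\lambda/L$ and $\tau_1=\tau(1+y_0)/(1+\tau y_0)\in[0,1)$. At $z=s-\lambda/\gamma$,
$$
1+y=(1+y_0)(1-x),\qquad 1+\tau y=(1+\tau y_0)(1-\tau_1x).
$$
For finite $\nu$, we have $A-B\tau_1=L$. The convexity bound $m(\tau_1x)\le\tau_1m(x)$ then gives
$$
\chi(\lambda)=Am(x)-Bm(\tau_1x)\ge Lm(x).
$$
For $\nu=\infty$, we have $\chi=Am(x)$ and $A\ge L$, so the same bound holds.

By (5.2), $\chi''(\lambda)=s^{-2}(1-\tau y^2)(D_0/D)^2$.

- If $x\ge0$, then $|1-\tau y^2|\le1$ and $D/D_0\ge(1-x)^2$.
- If $x<0$, then $D/D_0\ge\max(1,D)\ge|1-\tau y^2|$.

Thus $|\chi''(\lambda)|\le s^{-2}(1-x_+)^{-4}$, as required.

Let $\Omega$ be the function in Lemma 5.1. It satisfies $0\le\Omega\le1$ and $\Omega(0)=1$, and the gradient bound gives
$$
|1-\Omega(\Delta)|\le Cs^{-2}(1+\|\Delta\|^3). \tag{5.3}
$$
Substituting $\Delta=\gamma(sI-Z)$ in (5.1), we find that $H(t;V)$ equals a positive factor not depending on $V$ times
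$$
\int_{\mathcal C(u)}e^{-\operatorname{tr}\Delta}\,\Omega(\Delta)\,d\Delta . \tag{5.4}
$$

Suppose that all $c_e>0$. Under the probability density proportional to $e^{-\operatorname{tr}\Delta}$ on $\mathcal C(u)$, the variables $\xi_e=c_ew_e$ are independent standard exponentials. Moreover, $\Delta=\sum_e\xi_eB_e$ for matrices $B_e$ that depend smoothly on $\zeta$. By Lemma 5.2,
$$
\frac{H(t;V)}{H(t;I)}=\Lambda(V)\frac{q(\zeta)}{q(0)},\qquad q(\zeta)=E\,\Omega\Big(\sum_e\xi_eB_e\Big).
$$
By (5.3), $q(\zeta)=1+O(s^{-2})$. Together with Lemma 5.3, this proves Proposition 2.1.

On a fixed ball around $\zeta=0$, Lemma 5.1 bounds the second derivatives of $q$ by $Cs^{-2}$. The function $q$ is invariant under relabeling, so its gradient vanishes at zero. Hence, on a fixed small ball and for large $|s|$,
$$
\log\frac{H(t;V)}{H(t;I)}\ge(c-Cs^{-2})\|\zeta\|^2 . \tag{5.5}
$$

Suppose now that part (a) is false. Then there is a sequence of problems with $s\to-\infty$, $V$ unbalanced and $H(t;V)\le H(t;I)$. Pass to a subsequence on which the edge directions converge to a family $u$. Every $\Delta\in\mathcal C(u)$ eventually belongs to the cones of the sequence. By (5.3), (5.4), Fatou's lemma and $\Omega\le1$, we obtain $\mathcal I(u)\le\mathcal I(u^0)$.

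Lemma 5.2 now shows that the matrices $u_eu_e'$ are linearly independent. In particular, no two $u_e$ are parallel. The angles of all triangles in the sequence thus stay away from zero, and all ratios $d_e/d_{e'}$ stay bounded.

After rescaling, translating and taking a further subsequence, the simplices converge to a configuration with edge directions $u$. This configuration spans $\mathbb R^n$, because the $u_eu_e'$ span the symmetric matrices. By Lemmas 5.2 and 5.3, it is a regular simplex. Thus $\zeta\to0$ along the subsequence, which contradicts (5.5). ∎

### 5.3. Proof of Theorem 2.1(b) and Corollary 2.1

Let $Z_\infty$ be a symmetric matrix with density proportional to $\exp(-\operatorname{tr}Z^2/2)$. The variables $Y_e=u_e'Z_\infty u_e$ are standard normal, with correlations $(u_e'u_{e'})^2$. Put
$$
H_\infty(s;V)=P(\max_eY_e\le s).
$$

**Lemma 5.4.** *For all $s$ above a constant depending only on $k$, and for all $V$,*
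$$
H_\infty(s;V)-H_\infty(s;I)\ge c\,e^{-0.8s^2}\min(\|\zeta\|^2,1).
$$

*Proof.* Let $\Psi(r)$ be the probability that two standard normal variables with correlation $r$ both exceed $s$. By Mehler's expansion, $\Psi$ is a power series with nonnegative coefficients, so it is increasing and convex on $[0,1]$. Its derivative is the bivariate density at $(s,s)$:
$$
\Psi'(r)=(2\pi)^{-1}(1-r^2)^{-1/2}e^{-s^2/(1+r)}.
$$
In the balanced case, the correlation is $1/4$ for adjacent edges and $0$ for disjoint edges. Choose a small closed ball $\mathcal U$ around $\zeta=0$ on which all correlations between distinct $Y_e$ are at most $0.26$. Inclusion–exclusion gives
$$
H_\infty(s;V)=1-NP(Y_e>s)+\sum_{\{e,e'\}}\Psi\big((u_e'u_{e'})^2\big)+R(\zeta),
$$
where $R$ collects the terms involving three or more edges.

On $\mathcal U$, a sum of three distinct $Y_e$ has variance at most $4.56$. Each probability in $R$ is therefore at most $e^{-0.98s^2}$. Its first two derivatives in $\zeta$ are expectations of polynomials in $Y$ over the same event, with bounded coefficients. Hölder's inequality bounds these derivatives by $Ce^{-0.9s^2}$. By relabeling symmetry,
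$$
|R(\zeta)-R(0)|\le Ce^{-0.9s^2}\|\zeta\|^2 .
$$

For the pair terms, the contribution of disjoint edges is smallest at $\zeta=0$. By convexity, the contribution of adjacent edges exceeds its balanced value by at least
$$
\Psi'(1/4)\sum_{\text{triangles}}\Big(\sum_{l=1}^3\cos^2\theta_l-\frac34\Big),
$$
where $\theta_1,\theta_2,\theta_3$ are the angles of the triangle. These angles sum to $\pi$, and $(\cos^2)''(\pi/3)=1$. The expression in parentheses is thus at least $c\sum_l(\theta_l-\pi/3)^2$ when $\mathcal U$ is small.

Number the sides so that $\theta_3$ is opposite side 3. The law of cosines gives
$$
\cos\theta_3=\tfrac12+\tfrac14(\zeta_1+\zeta_2-2\zeta_3)+O(\|\zeta\|^2). \tag{5.6}
$$
The linear terms vanish for all angles only when $\zeta=0$. Hence the sum over triangles is at least $c\|\zeta\|^2$, after shrinking $\mathcal U$ if necessary. This proves the lemma on $\mathcal U$.

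Outside $\mathcal U$, some triangle has an angle bounded away from $\pi/3$ from below. Some correlation is then at least $1/4+2\beta$, for a fixed $\beta>0$. Applying the union bound after merging the two corresponding events yields
$$
H_\infty(s;V)\ge1-NP(Y_e>s)+\Psi(1/4+2\beta).
$$
Bonferroni's second inequality gives
$$
H_\infty(s;I)\le1-NP(Y_e>s)+N^2\Psi(1/4).
$$
We have $\Psi(1/4)\le e^{-0.8s^2}$, whereas
$$
\Psi(1/4+2\beta)\ge\beta\Psi'(1/4+\beta)\ge c\,e^{-s^2/(1.25+\beta)}.
$$
The claim follows for large $s$. ∎

We now transfer Lemma 5.4 to finite $\kappa$. By (5.2), $\phi(z)\to z^2/2$ in $C^2$ on compact sets as $\kappa\to\infty$, uniformly in $\tau$.

- For $z<0$, we have $D\le1+y$. Hence $\phi(z)\ge\kappa^2m(-y)\ge z^2/2$. Also $|\phi''(z)|\le(1+y)^{-4}$.
- For $z>0$, we have $D\le2(1+y^2)$. Hence $\phi(z)\ge(\kappa^2/4)\log(1+z^2/\kappa^2)$, and this lower bound increases with $\kappa$. Also $|\phi''(z)|\le1$.

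For $\kappa^2\ge18$, Lemma 5.1 applies to $\lambda\mapsto\phi(-\lambda)$ with $L=\kappa$ and $\eta=1$. It follows that the density of $Z$ and its first two derivatives converge locally uniformly to those of $Z_\infty$. For every fixed $l$, they are eventually bounded by a constant multiple of $(1+\|Z\|)^{-l}$.

In particular, $Z$ converges to $Z_\infty$ in total variation. Thus the difference
$$
\mathcal E(s,\zeta)=H(t;V)-H_\infty(s;V)
$$
tends to zero uniformly in $s$ and $V$.

On $\mathcal U$, use $(u_e'Zu_e)_e$ as linear coordinates in (5.1). The region of integration becomes an orthant that does not depend on $\zeta$. The change of variables is smooth in $\zeta$ and uniformly nonsingular. By dominated convergence, the second derivatives of $\mathcal E$ in $\zeta$ tend to zero uniformly on $\mathcal U$. Its gradient at zero vanishes by symmetry. Combining the estimates inside and outside $\mathcal U$, we obtain
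$$
|\mathcal E(s,\zeta)-\mathcal E(s,0)|\le o(1)\min(\|\zeta\|^2,1)
$$
uniformly in $s$ and $V$. Lemma 5.4 now proves part (b), after enlarging $s_k$ if necessary.

For the corollary, note that $\kappa^2\ge\min(A,B-A)/2$. Thus $\kappa\to\infty$ when $\min(p,\nu-p)\to\infty$. The function $H_\infty(\cdot\,;I)$ is continuous and strictly increasing, so the standardized value of $t_\alpha$ converges to its $(1-\alpha)$-quantile. Choose $\alpha_k$ so that this quantile has absolute value at least $s_k+1$ for all the stated $\alpha$, and apply Theorem 2.1. ∎

### 5.4. Proof of Proposition 3.1

The matrix $M_0=M_f(I)$ equals the identity plus $r$ times the adjacency matrix of the line graph of the complete graph. That adjacency matrix has least eigenvalue $-2$, and $r\le1/4$. Hence $M_0$ is positive definite. Regarding $\varepsilon$ as a vector indexed by pairs, we have
$$
M_0\mathbf 1=\omega\mathbf 1,\qquad M_0\varepsilon=(1-2r)\varepsilon .
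$$
With $M_1=M_f(V_\delta)-M_0$, expansion of the inverse gives
$$
J_f(V_\delta)=J_f(I)+\omega^{-2}\big\{(M_1\mathbf 1)'M_0^{-1}(M_1\mathbf 1)-\mathbf 1'M_1\mathbf 1\big\}+O(\delta^3). \tag{5.7}
$$
Here $d_e=2(1+\delta\varepsilon_e)$, so (5.6) holds with $\zeta$ replaced by $\delta\varepsilon$.

In a triangle, the first-order changes of the three cosines sum to zero. Summing over the triangles that contain $\{i,j\}$,
$$
(M_1\mathbf 1)_{ij}=-\frac{\delta f'(1/2)}4\sum_{l\ne i,j}(\varepsilon_{il}+\varepsilon_{jl}-2\varepsilon_{ij})+O(\delta^2)
=\frac{k-1}{2}f'(1/2)\,\delta\varepsilon_{ij}+O(\delta^2). \tag{5.8}
$$

To compute $\mathbf 1'M_1\mathbf 1$, note that the zero row sums imply the following identities for unordered pairs of distinct edges:
$$
\sum_{\text{adjacent}}\varepsilon_e\varepsilon_{e'}=-\|\varepsilon\|^2,\qquad \sum_{\text{disjoint}}\varepsilon_e\varepsilon_{e'}=\tfrac12\|\varepsilon\|^2 .
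$$
By (5.6), each triangle satisfies
$$
\sum_l(\theta_l-\pi/3)^2=\frac{\delta^2}{2}\Big(\sum_l\varepsilon_l^2-\sum_{l<l'}\varepsilon_l\varepsilon_{l'}\Big)+O(\delta^3).
$$
The sum over all triangles is $(k-1)\delta^2\|\varepsilon\|^2/2+O(\delta^3)$. The second derivative of $f(\cos\theta)$ at $\pi/3$ is
$$
h=\tfrac34f''(1/2)-\tfrac12f'(1/2).
$$
Since the angles of a triangle have a fixed sum, there is no linear term. Adjacent edges therefore contribute $h(k-1)\delta^2\|\varepsilon\|^2/2+O(\delta^3)$ to $\mathbf 1'M_1\mathbf 1$.

For four vertices, let $S_1,S_2,S_3$ be the sums of $\varepsilon$ over their three perfect matchings. The two edges of the third matching have inner product $\pm\delta(S_1-S_2)/2+O(\delta^2)$, and similarly for the other matchings. These four vertices contribute
$$
f_1\delta^2\Big(\sum_lS_l^2-\sum_{l<l'}S_lS_{l'}\Big)+O(\delta^3).
$$
Summing over all sets of four vertices gives, up to $O(\delta^3)$,
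$$
f_1\delta^2\Big\{\binom{k-2}2+1+(k-3)\Big\}\|\varepsilon\|^2=f_1\delta^2\binom{k-1}{2}\|\varepsilon\|^2 .
$$
Substituting these two contributions and (5.8) in (5.7) completes the proof. ∎

### 5.5. Proof of Theorem 3.1

We use an elementary tail formula. If $Y\sim N(0,M)$, $M$ is positive definite and $x=M^{-1}y$ has nonnegative entries, then
$$
\lim_{s\to\infty}s^{-2}\log P(Y\le-sy)=-\tfrac12y'M^{-1}y, \tag{5.9}
$$
where the inequality is coordinatewise. The upper bound follows from the tail of $x'Y$. The lower bound follows by integrating the density over a unit cube with a corner at $-sy$.

*The set $K^{(1)}_{p,s}$.* Write $R_j$ and $J_j$ for $M_f$ and $J_f$ with $f(\rho)=\rho^j$. Let $\mathrm{He}_j$ be the Hermite polynomials, so that
$$
y^2-1=\mathrm{He}_2(y),\qquad y^4-3=\mathrm{He}_4(y)+6\,\mathrm{He}_2(y).
$$
By the central limit theorem, $\Pi(V;K^{(1)}_{p,s})$ converges as $p\to\infty$ to
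$$
P\big(U_2\le-s\mathbf 1,\ \ U_4+6U_2\le-\tfrac{13}2s\mathbf 1\big),
$$
where $U_2\sim N(0,2R_2)$ and $U_4\sim N(0,24R_4)$ are independent.

Apply (5.9) to the vector $(U_2,U_4+6U_2)$. The two blocks of $x$ are
$$
x_2=\tfrac1{48}R_4^{-1}\mathbf 1,\qquad x_1=\tfrac12R_2^{-1}\mathbf 1-6x_2 .
$$
At $V=I$, their entries are $1/\{6(k+6)\}$ and $1/k-1/(k+6)$, respectively. They remain positive for $V_\delta$ when $\delta$ is small. The limit in (5.9) is therefore
$$
-J_2(V)/4-J_4(V)/192 .
$$

By Lemma 5.2, we can write $I=\sum_e\pi_eu_eu_e'$. Then $R_2\pi=\mathbf 1$, and so $J_2(V)=\sum_e\pi_e=k-1$ for every $V$. For $k\ge16$, Proposition 3.1 with $\Xi_k=(k-15)/7$ gives $J_4(V_\delta)>J_4(I)$ for small $\delta>0$. This proves the first case.

*The set $K^{(2)}_{p,s}$.* For standard normal variables with correlation $\rho$, the Hermite expansion shows that the covariance of their twelfth powers is $(11!!)^2g(\rho)$, where
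$$
g(\rho)=72\rho^2+600\rho^4+1280\rho^6+\frac{5760}{7}\rho^8+\frac{1024}{7}\rho^{10}+\frac{1024}{231}\rho^{12}.
$$
Put $f=g/g(1)$. Near $V=I$, the entries of $M_f(V)^{-1}\mathbf 1$ are close to $1/\omega$ and hence positive. The central limit theorem and (5.9) give the exponent $-J_f(V)/2$.

Direct evaluation yields
$$
g(1)=2925.575\ldots,\quad g(1/2)=78.858\ldots,\quad g'(1/2)=666.311\ldots,\quad g''(1/2)=5116 .
$$
Consequently,
$$
g(1)\,\Xi_k(f)>80.2(k-1)-3504-72(k-2)=8.2k-3440.2,
$$
which is positive for $k\ge420$. Proposition 3.1 completes the proof. ∎
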